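\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[Winding numbers and planar non-formality]{Winding numbers and the planar non-formality of the little discs operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Salvatore's theorem that the little discs operad $D_2$, regarded as a planar operad, is not formal over $\F_2$. We detect the obstruction in an operad of elementary abelian $2$-groups that records winding numbers, where it reduces to the identity $t^2=t$.
\end{abstract}

\maketitle

\section{Introduction}

A topological operad is formal over a field if a zig-zag of quasi-isomorphisms of operads joins its singular chains to its homology. In characteristic $0$ the little discs operads have this property, by work of Tamarkin \cite{Tam}, Kontsevich \cite{Kont} and Lambrechts-Voli\'c \cite{LV}. In positive characteristic the action of the symmetric groups already rules it out \cite{CH}. The question becomes delicate when this action is forgotten, so that the zig-zag is only required to consist of planar (non-symmetric) operads. This version is relevant to the homology of spaces of long knots \cite{Sinha}. The purpose of this note is to give an elementary proof of the following result.

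\begin{Thm}[Salvatore \cite{Sal}] \label{main}
Over $\F_2$, no zig-zag of quasi-isomorphisms of planar operads connects $C_*(D_2)$ to $H_*(D_2)$.
\end{Thm}

Salvatore adapts the obstruction theory of Halperin-Stasheff to planar operads, and determines the bigraded model of $H_*(D_2)$ up to arity $4$. He then passes to the cacti model, where the obstruction is a cycle with $24$ terms. He identifies its class by means of a bounding chain with $14$ terms, and finally computes the indeterminacy. A second proof is due to Moriya \cite{Mor}, who finds a non-zero differential in the Sinha spectral sequence through a duality between configuration spaces and fat diagonals.

We use the same obstruction as Salvatore: the equations \eqref{system} below are the differentials of six generators of his bigraded model, and we keep his names for them. The new point is that the obstruction is still visible when a path of configurations is replaced by the parities of its pairwise winding numbers. One is then working in the bar complexes of the groups $\F_2^{\binom{k}{2}}$, where a single bilinear form rules out all possible solutions at once. We need no minimal model, no cell decomposition and no explicit bounding chain, and there is no indeterminacy to compute. From the topology of $D_2$ we use only that the spaces $D_2(k)$ are path-connected, that $D_2(2)\simeq S^1$, and that the Poisson relation holds in homology.

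\section{A formality test for planar operads}

Coefficients are in $\F_2$, so there are no signs. A DGPO is a planar operad in $\Z$-graded chain complexes, and $O_n(k)$ denotes the part of $O$ of degree $n$ and arity $k$. The chains on a topological or simplicial operad form a DGPO by the shuffle product. We discard arity $0$ throughout. This preserves quasi-isomorphisms, so our proof covers both conventions $D_2(0)=\emptyset$ and $D_2(0)=*$.

Following Gerstenhaber \cite{Ger}, we set
$$x\circ y=\sum_i x\circ_i y, \qquad \{x,y\}=x\circ y+y\circ x .$$
Both operations satisfy the Leibniz rule. By the operad axioms, the associator $a(x,y,z)=(x\circ y)\circ z+x\circ(y\circ z)$ is the sum of all ways of inserting $y$ and $z$ into two distinct inputs of $x$. It is therefore symmetric in $y,z$, and it vanishes for $y=z$. This gives
\begin{equation}\label{jacobi}
\begin{aligned}
\{x,x\circ x\}&=a(x,x,x)=0,\\
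\{x,\{x,y\}\}+\{y,x\circ x\}&=a(y,x,x)+a(x,x,y)+a(x,y,x)=0 .
\end{aligned}
\end{equation}

\begin{Def}
A {\em system} in a DGPO $O$ consists of elements
$$m\in O_0(2),\quad b\in O_1(2),\quad A\in O_1(3),\quad B\in O_2(3),\quad P\in O_2(4),\quad C\in O_3(4)$$
such that
\begin{equation}\label{system}
\begin{aligned}
dm&=0, &\qquad dA&=m\circ m, &\qquad dP&=\{m,A\},\\
db&=0, & dB&=\{m,b\}, & dC&=\{m,B\}+\{b,A\}.
\end{aligned}
\end{equation}
The system is {\em essential} if the homology classes of $m$ and $b$ are both non-zero.
\end{Def}

Take the equations in the order $m,b,A,B,P,C$. Then each right hand side is a cycle as soon as the previous equations hold. This is clear for the first four, and is \eqref{jacobi} for the last two.

The next lemma plays the role of the invariance of operadic Massey products in \cite{Liv}. Its proof is the standard lifting argument from the homotopy theory of operads (compare \cite{Muro}).

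\begin{Lem}\label{lift}
Let $f:O\to O'$ be a quasi-isomorphism of DGPOs. Then $O$ has an essential system if and only if $O'$ has one.
\end{Lem}

\begin{proof}
The image under $f$ of an essential system is an essential system.

For the converse, suppose first that $f$ is surjective, so that $\ker f$ is acyclic. If $z\in O$ is a cycle and $f(z)=dy'$, then $y'$ has a lift $y$ with $dy=z$. Indeed, for any lift $y_0$ the cycle $z+dy_0$ lies in $\ker f$, so it equals $du$ with $u\in\ker f$, and we take $y=y_0+u$. Applying this six times, we lift an essential system of $O'$ to a system of $O$, which is again essential.

In general, choose acyclic complexes $V(k)$ with surjections $V(k)\to O'(k)$. Let $\tilde O$ be the coproduct of $O$ and the free planar operad on $V$. As a complex, $\tilde O(k)$ is a direct sum of tensor products, indexed by planar trees whose vertices are labelled alternately by $O$ and $V$. The summand with no factor from $V$ is $O(k)$, and all the others are acyclic by the K\"unneth formula. So $O\to\tilde O$ is a quasi-isomorphism. Hence so are the surjection $\tilde O\to O'$ given by $f$ and $V\to O'$, and the retraction $\tilde O\to O$ that sends $V$ to zero. We lift the system along the first map and push it forward along the second.
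\end{proof}

\begin{Exa*}
\end{Exa*}
\noindent The homology operad $H_*(D_2)$ has an essential system. Let $m=x_1x_2$ and $b=[x_1,x_2]$ be the generators of $H_0(D_2(2))$ and $H_1(D_2(2))$. The product is associative and commutative, and the bracket is a derivation in each variable \cite{Coh}. Therefore
\begin{equation}\label{poisson}
\begin{aligned}
m\circ m&=(x_1x_2)x_3+x_1(x_2x_3)=0,\\
\{m,b\}&=[x_1,x_2]x_3+x_1[x_2,x_3]+[x_1x_2,x_3]+[x_1,x_2x_3]=0,
\end{aligned}
\end{equation}
and we can take $A,B,P,C$ to be zero.

\section{Winding numbers of little discs}

Let $G(k)$ be the $\F_2$-vector space of families $g=(g_{ij})_{1\le i<j\le k}$. We think of $g$ as a graph on the vertices $1,\dots,k$, and we compose graphs by substituting one of them for a vertex of the other. Explicitly, let $g\in G(k)$, $h\in G(l)$ and $1\le p\le k$. Let $c:\{1,\dots,k+l-1\}\to\{1,\dots,k\}$ be the monotone surjection that collapses the block $I=\{p,\dots,p+l-1\}$ to $p$. Then
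\begin{equation}\label{comp}
(g\circ_p h)_{ij}=
\begin{cases}
h_{i-p+1,\,j-p+1} & \text{if } i,j\in I,\\
g_{c(i),\,c(j)} & \text{otherwise.}
\end{cases}
\end{equation}
This is an instance of Sinha's choose-two construction \cite{Sinha}. The maps $\circ_p:G(k)\times G(l)\to G(k+l-1)$ are group homomorphisms, so the nerves $NG(k)$ form a planar simplicial operad.

Let $K=C_*(NG)$ be its DGPO of unnormalized chains. Thus $K(k)$ is the bar complex of the group $G(k)$, and $K_n(k)$ has a basis of symbols $[g_1|\dots|g_n]$ with $g_i\in G(k)$. We have
$$K_0(k)=\F_2\{[\;]\},\qquad d[g]=0,\qquad d[g|g']=[g]+[g']+[g+g'],$$
and $[g]\mapsto g$ identifies $H_1(K(k))$ with $G(k)$.

To map the little discs to $K$ we use base points lying on a line, as in the comparison of $D_2$ with the operad of braids \cite[Chapter 5]{Fre}.

\begin{Prop}\label{wind}
There are a planar simplicial operad $X$ and maps of DGPOs
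$$C_*(D_2)\longleftarrow C_*(X)\stackrel{w}{\longrightarrow}K$$
such that the first is a quasi-isomorphism, and $w$ induces isomorphisms on $H_0$ and $H_1$ in arity $2$.
\end{Prop}

\begin{proof}
Write $z_1,\dots,z_k\in\C$ for the centres of a configuration of little discs. The configurations with real centres $z_1<\dots<z_k$ form a planar suboperad of $D_2$. Let $X(k)$ consist of the singular simplices of $D_2(k)$ whose vertices are all of this kind. Then $X$ is a planar suboperad of the singular complex of $D_2$.

Each $X(k)$ is a Kan complex, because a horn of dimension at least $2$ contains all the vertices of its simplex. It is connected, because $D_2(k)$ is path-connected. It has the same homotopy groups as the whole singular complex, because these are defined by simplices with all vertices at the base point. So $C_*(X)\to C_*(D_2)$ is a quasi-isomorphism.

Let $\gamma$ be an edge of $X(k)$. For $i<j$, the path $z_j-z_i$ in $\C\setminus\{0\}$ begins and ends on the positive real axis, so it has a winding number. The parities of these numbers form an element $w(\gamma)\in G(k)$. Winding numbers are additive and homotopy invariant, so
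$$\sigma\mapsto[\,w(\sigma_{01})\,|\,w(\sigma_{12})\,|\dots|\,w(\sigma_{n-1,n})\,]$$
is a simplicial map $w:X(k)\to NG(k)$. Here $\sigma_{r-1,r}$ is the edge of the $n$-simplex $\sigma$ from vertex $r-1$ to vertex $r$.

To see that $w$ is a map of operads we check that $w(\gamma\circ_p\gamma')=w(\gamma)\circ_p w(\gamma')$ for edges $\gamma,\gamma'$. Consider the centres $z_i,z_j$ of $\gamma\circ_p\gamma'$, with the notation of \eqref{comp}. If $i,j\in I$, then $z_j-z_i$ is the corresponding path for $\gamma'$ multiplied by a positive function. Otherwise $z_i$ and $z_j$ lie inside the two distinct discs $c(i)$ and $c(j)$ of $\gamma$. Slide them along straight segments to the centres of these discs. They stay distinct, and at both ends of the path they stay real and in the same order, so the winding number does not change. These are the two cases of \eqref{comp}.

Finally, $X(2)$ and $NG(2)$ are connected, and $w$ sends a full turn, which generates $H_1(X(2))=H_1(S^1)=\F_2$, to the generator of $G(2)=\F_2$.
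\end{proof}

\section{Evaluating the obstruction}

Let $\delta:K(k)\to K(k+1)$ be the bracket with the only non-zero element $[\;]$ of $K_0(2)$. The shuffle product with a vertex consists of a single term, so
$$\delta[g_1|\dots|g_n]=\sum_{i=0}^{k+1}[\delta^ig_1|\dots|\delta^ig_n],$$
where, for the empty graph $e=0\in G(2)$,
$$\delta^0g=e\circ_2 g,\qquad \delta^ig=g\circ_i e\quad(1\le i\le k),\qquad \delta^{k+1}g=e\circ_1 g .$$
In words, $\delta^0$ and $\delta^{k+1}$ add an isolated first or last vertex, and the other $\delta^i$ double the vertex $i$.

Define linear forms $q:K_1(3)\to\F_2$ and $\varphi:K_2(4)\to\F_2$ on basis elements by
$$q[g]=g_{12}\,g_{13},\qquad \varphi[g|g']=g_{12}\,g'_{34}+g_{13}\,g'_{24}+g_{14}\,g'_{23}.$$
Since $\varphi[g|g']$ is bilinear in $g$ and $g'$, it is a group $2$-cocycle. That is, $\varphi$ vanishes on boundaries.

\begin{Lem}\label{key}
\begin{enumerate}
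\item The map $\delta:H_1(K(3))\to H_1(K(4))$ is injective.
\item For every $B\in K_2(3)$ we have $\varphi(\delta B)=q(dB)$.
\item For every $b\in K_1(2)$, the class of $b$ in $H_1(K(2))=\F_2$ is $q(\delta b)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write elements of $G(3)$ as triples $(g_{12},g_{13},g_{23})$. By \eqref{comp}, the images of $g=(x,y,z)$ in $G(4)$ have the following coordinates.
$$
\begin{array}{c|ccc|ccc}
 & 12 & 13 & 14 & 34 & 24 & 23\\ \hline
\delta^0g & 0 & 0 & 0 & z & y & x\\
\delta^1g & 0 & x & y & z & y & x\\
\delta^2g & x & x & y & z & z & 0\\
\delta^3g & x & y & y & 0 & z & z\\
\delta^4g & x & y & 0 & 0 & 0 & z
\end{array}
$$

(1) On $H_1$ the map $\delta$ sends $g$ to the sum of the rows. This sum is $(x,0,y,z,0,0)$, which determines $g$.

(2) Let $g'=(x',y',z')$. The value $\varphi[\delta^ig|\delta^ig']$ is the scalar product of the left half of the row for $\delta^ig$ with the right half of the row for $\delta^ig'$. Hence
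\begin{align*}
\varphi(\delta[g|g'])&=0+(xy'+yx')+(xz'+xz')+(yz'+yz')+0\\
&=xy+x'y'+(x+x')(y+y')=q(d[g|g']).
\end{align*}

(3) For $t\in G(2)=\F_2$ we have
$$\delta[t]=[(0,0,t)]+[(0,t,t)]+[(t,t,0)]+[(t,0,0)],$$
and so $q(\delta[t])=t^2=t$.
\end{proof}

\begin{Thm}\label{none}
The DGPO $K$ has no essential system.
\end{Thm}

\begin{proof}
Suppose that $(m,b,A,B,P,C)$ is one. Then $m=[\;]$, so $\{m,-\}=\delta$. The $1$-chain $A$ is a cycle and $\delta A=dP$. By Lemma \ref{key}(1), $A$ is a boundary, and therefore so is $\{b,A\}$. It follows that $\delta B=dC+\{b,A\}$ is a boundary. Lemma \ref{key}(2) now gives
$$0=\varphi(\delta B)=q(dB)=q(\delta b).$$
By Lemma \ref{key}(3) the homology class of $b$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{poisson}, $H_*(D_2)$ has an essential system. If $D_2$ were formal, Lemma \ref{lift} would carry such a system along the zig-zag to $C_*(D_2)$, and from there to $C_*(X)$. By Proposition \ref{wind}, its image under $w$ would be an essential system in $K$. This contradicts Theorem \ref{none}.
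\end{proof}

The same proof works over any field of characteristic $2$. One extends $q$ and $\varphi$ linearly, and the only change is that $\{m,-\}$ is a non-zero scalar multiple of $\delta$.

Let us compare with the computation in \cite{Sal}. The form $\varphi$ represents the class $\omega_{12}\omega_{34}+\omega_{13}\omega_{24}+\omega_{14}\omega_{23}$ in $H^2(D_2(4))$, where the $\omega_{ij}$ are the usual generators. This class takes the value $1$ on the obstruction $[x_1,x_4][x_2,x_3]$ found there, and vanishes on its indeterminacy $[x_1,x_4][x_2,x_3]+[x_1,x_2][x_3,x_4]$. The cochain $q$ is Steenrod's product $\omega_{12}\cup_1\omega_{13}$, and the identity $t^2=t$ expresses the fact that $Sq^0$ is the identity. The argument is thus tied to the prime $2$, and it does not decide planar formality in odd characteristic.

\begin{thebibliography}{99}

\bibitem{CH} J. Cirici and G. Horel, {\em \'Etale cohomology, purity and formality with torsion coefficients}, arXiv:1806.03006.

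\bibitem{Coh} F. R. Cohen, {\em The homology of $\mathcal{C}_{n+1}$-spaces, $n\ge 0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{Fre} B. Fresse, {\em Homotopy of operads and Grothendieck-Teichm\"uller groups, Part 1}, Math. Surveys Monogr. 217, Amer. Math. Soc., 2017.

\bibitem{Ger} M. Gerstenhaber, {\em The cohomology structure of an associative ring}, Ann. of Math. 78 (1963), 267--288.

\bibitem{Kont} M. Kontsevich, {\em Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999), 35--72.

\bibitem{LV} P. Lambrechts and I. Voli\'c, {\em Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014), no. 1079.

\bibitem{Liv} M. Livernet, {\em Non-formality of the Swiss-cheese operad}, J. Topol. 8 (2015), 1156--1166.

\bibitem{Mor} S. Moriya, {\em Sinha's spectral sequence for long knots in codimension one and non-formality of the little 2-disks operad}, Q. J. Math. 75 (2024), 1073--1121; corrected version arXiv:2303.08111.

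\bibitem{Muro} F. Muro, {\em Homotopy theory of nonsymmetric operads}, Algebr. Geom. Topol. 11 (2011), 1541--1599.

\bibitem{Sal} P. Salvatore, {\em Planar non-formality of the little discs operad in characteristic two}, arXiv:1807.11671.

\bibitem{Sinha} D. Sinha, {\em Operads and knot spaces}, J. Amer. Math. Soc. 19 (2006), 461--486.

\bibitem{Tam} D. Tamarkin, {\em Formality of chain operad of little discs}, Lett. Math. Phys. 66 (2003), 65--72.

\end{thebibliography}

\end{document}
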